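\documentclass{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\dt}{D_2(\bP^0_3)}
\newcommand{\ww}{\omega^\omega}
\newcommand{\sm}{\setminus}
\newcommand{\NQ}{\mathscr{N}(Q)}
\newcommand{\RNQ}{\mathscr{RN}(Q)}
\newcommand{\DNQ}{\mathscr{DN}(Q)}
\newcommand{\NkQ}{\mathscr{N}_k(Q)}
\newcommand{\RNkQ}{\mathscr{RN}_k(Q)}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sB}{\mathscr{B}}

\title{Descriptive complexity in Cantor series via random digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Cantor series expansion with bases $Q=(q_1,q_2,\dots)$, one can
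define the sets $\NQ$, $\RNQ$ and $\DNQ$ of normal, ratio normal and
distribution normal numbers. Airey, Jackson and Mance proved that if
$q_i\to\infty$ and $\sum 1/q_i=\infty$, then the five non-trivial
differences of these sets are $\dt$-complete. We give a short proof of
this theorem. In place of a reduction that constructs a real number, we
use one that constructs a product measure on the digits. A single explicit
family of measures then handles all five differences, and the verification
consists of computing expectations. We also give short proofs that $\DNQ$
is always $\bP^0_3$-complete, and that $\NQ$ and $\RNQ$ are
$\bP^0_3$-complete whenever $\sum 1/q_i=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Review of Definability Notions}\label{sec:def}

In a Polish space, $\bS^0_1$ denotes the class of open sets, $\bP^0_n$ the
class of complements of $\bS^0_n$ sets, and $\bS^0_{n+1}$ the class of
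countable unions of $\bP^0_n$ sets. The class $\dt$ consists of the sets
$E\sm F$ with $E,F\in\bP^0_3$. Let $\Gamma$ be $\bP^0_3$ or $\dt$.
Following \cite{AJM}, we call a set \emph{$\Gamma$-hard} if its complement
is not in $\Gamma$, and \emph{$\Gamma$-complete} if it is $\Gamma$-hard and
lies in $\Gamma$. The formulation in terms of continuous reductions is
recovered in \S\ref{sec:further}.

We use two textbook facts \cite[\S22.A, \S22.E, \S23.A]{Kechris}. In $\ww$,
neither class $\Gamma$ is closed under complements, and every $\bP^0_3$
set is a continuous preimage of
\[
C=\{u\in\ww : u(n)\to\infty\}.
\]
By pairing two such maps, every $\dt$ subset of $\ww$ is a continuous
preimage of $C\times(\ww\sm C)$. Consequently $C$ is $\bP^0_3$-hard and
$C\times(\ww\sm C)$ is $\dt$-hard.

The $\bP^0_3$-completeness of the set of normal numbers in base $b$ is due
to Ki and Linton \cite{KL}. It was extended to absolutely normal numbers by
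Becher, Heiber and Slaman \cite{BHS}, and to generic points of subshifts
with specification by Airey, Jackson, Kwietniak and Mance \cite{AJKM}.
Beros \cite{Beros} found $\dt$-complete differences of normality classes,
and further examples appear in \cite{AJM,BJKM}. These papers obtain their
lower bounds by constructing expansions in stages.

\subsection{Normal Numbers}

A \emph{basic sequence} is a sequence $Q=(q_i)_{i\ge1}$ of integers
$q_i\ge2$. Each real $x$ has a unique \emph{$Q$-Cantor series expansion}
\[
x=\lfloor x\rfloor+\sum_{i\ge1}\frac{a_i}{q_1\cdots q_i}
\]
with digits $a_i\in\{0,\dots,q_i-1\}$ such that $a_i\ne q_i-1$ infinitely
often. For $n\ge 0$ put
\[
T_n(x)=q_1\cdots q_nx \bmod 1=\sum_{j\ge1}\frac{a_{n+j}}{q_{n+1}\cdots q_{n+j}}.
\]

A \emph{block} is a finite sequence $B=(e_1,\dots,e_\ell)$ of non-negative
integers, and $|B|=\ell\geq 1$ is its length. We write $0_k$ and $1_k$ for
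the constant blocks of length $k$. Let $N_n(B,x)$ count the $i\le n$ with
$(a_i,\dots,a_{i+\ell-1})=B$. Put
\[
w_i(B)=\begin{cases}
(q_i\cdots q_{i+\ell-1})^{-1}&\text{if $e_j<q_{i+j-1}$ for all $j\le\ell$,}\\
0&\text{otherwise,}
\end{cases}
\qquad Q_n(B)=\sum_{i\le n}w_i(B).
\]
Thus $w_i(B)$ is the probability that $B$ occurs at $i$ when the digits are
independent and uniform. In particular $w_i(0_k)=w_i(1_k)$. A block $B$ has
\emph{infinite expectation} if $Q_n(B)\to\infty$. The sequence $Q$ is
\emph{$k$-divergent} if $0_k$ has infinite expectation, and \emph{infinite
in limit} if $q_i\to\infty$. A $k$-divergent sequence is $1$-divergent,
that is, $\sum1/q_i=\infty$. We write $f_n\sim g_n$ for $f_n/g_n\to1$.

\begin{defin}\label{def:normal}
The set $\NkQ$ consists of the $x$ such that
\[
N_n(B,x)\sim Q_n(B)
\]
for all blocks $B$ of length $k$ and infinite expectation. The set $\RNkQ$
consists of the $x$ such that
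\[
N_n(B,x)/Q_n(B)\sim N_n(B',x)/Q_n(B')
\]
for any two such blocks $B,B'$. The elements of $\NQ=\bigcap_k\NkQ$ are
called \emph{normal}, and those of $\RNQ=\bigcap_k\RNkQ$ \emph{ratio
normal}. The set $\DNQ$ of \emph{distribution normal} numbers consists of
the $x$ for which $(T_n(x))$ is uniformly distributed in $[0,1)$.
\end{defin}

Clearly $\NkQ\subseteq\RNkQ$ and $\NQ\subseteq\RNQ$. For constant $Q$ the
three notions agree, by a theorem of Wall \cite{Wall}. Mance showed that
for every $Q$ they hold almost everywhere \cite{ManceTyp}, and that in
general they are distinct \cite{ManceFrac}.

\subsection{Statement of Results}

The following three theorems are due to Airey, Jackson and Mance
\cite{AJM}. Our contribution is their proof.

\begin{thm}\label{thm:DN}
$\DNQ$ is $\bP^0_3$-complete for every basic sequence $Q$.
\end{thm}

\begin{thm}\label{thm:N}
If $Q$ is $1$-divergent, then $\NQ$ and $\RNQ$ are $\bP^0_3$-complete. If
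$Q$ is $k$-divergent, then so are $\NkQ$ and $\RNkQ$.
\end{thm}

When the divergence hypothesis fails, the defining conditions are vacuous
and the sets in question equal $\R$. The main theorem concerns differences.

\begin{thm}\label{thm:diff}
Let $Q$ be infinite in limit and $1$-divergent. Then each of
\begin{gather*}
\DNQ\sm\NQ,\qquad \DNQ\sm\RNQ,\qquad \NQ\sm\DNQ,\\
\RNQ\sm\DNQ,\qquad \RNQ\sm\NQ
\end{gather*}
is $\dt$-complete.
\end{thm}

The proof gives two additions at no cost. The set $(\RNQ\cap\DNQ)\sm\NQ$
is also $\dt$-complete. Moreover, if $Q$ is $k$-divergent, all six
statements hold with $\NkQ$ and $\RNkQ$ in place of $\NQ$ and $\RNQ$. Of
these, the order $k$ forms of the first four are noted in \cite{AJM}.

The proofs in \cite{AJM} alter the digits of a fixed normal number, and
must bound the effect on every block at every intermediate position. The
set $\RNQ\sm\NQ$ needs a second construction, which splices together
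normal numbers for infinitely many auxiliary basic sequences. We avoid both
steps by allowing the reduction to be random (Lemma~\ref{lem:transfer}).
With independent digits, the number of occurrences of a block is almost
surely asymptotic to its expectation, so it is enough to write down
suitable digit probabilities. This is done in \eqref{eq:p}. The proof of
Theorem~\ref{thm:diff} consists of Lemmas~\ref{lem:transfer}--\ref{lem:rate}
and Proposition~\ref{prop:main}, and uses no earlier result on normal
numbers.

Several ingredients are borrowed. Controlling two properties by two
independent parameters is the scheme of \cite{Beros,AJM}. Our three
perturbations are random counterparts of those in \cite{AJM}: removing
zeros, changing the frequency of all small digits by a common factor (see
also \cite{ManceFrac}), and moving large digits. The first paragraph of the
proof of Lemma~\ref{lem:transfer} is a known fact
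\cite[Exercise~22.25]{Kechris}, and the operation $E\mapsto E^*$ used there
is a measure analogue of Vaught's transform \cite{Vaught}.
Lemma~\ref{lem:slln} is a classical second moment argument; for uniform
digits compare \cite{ManceTyp}. Theorem~\ref{thm:DN} is proved by the
familiar device of inserting runs of zeros, used for instance in
\cite{BJKM}.

\section{$\bP^0_3$-completeness of the normality classes}

All the sets in Definition~\ref{def:normal} are $\bP^0_3$. Indeed, on the
irrationals each is defined by countably many conditions $f_n(x)\to c$ with
$f_n$ locally constant. (For $\DNQ$ use intervals with rational endpoints,
and for ratio normality read a quotient with denominator zero as $0$.) Such
a condition is $\bP^0_3$, and adding or removing countably many points
preserves this class. So only hardness has to be proved, both here and in
Theorem~\ref{thm:diff}.

Let $X_Q=\prod_{i\ge1}\{0,\dots,q_i-1\}$, and let $\pi\colon X_Q\to\R$ be
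the continuous map $\pi(a)=\sum_i a_i/(q_1\cdots q_i)$. We begin with
distribution normality, where no randomness is needed.

\begin{proof}[Proof of Theorem~\ref{thm:DN}]
By Weyl's theorem \cite[Ch.~1, Theorem~4.1]{KN}, for any sequence of
distinct integers $h_n$ the sequence $(h_nz)$ is uniformly distributed mod
$1$ for almost every $z$. So we may fix $z\in\DNQ\cap[0,1)$. Given
$u\in\ww$, obtain $x$ from $z$ by setting to $0$ the digits with index in
\[
J=\bigcup_n\Bigl(2^n,\ 2^n+\frac{2^n}{u(n)+2}\Bigr].
\]
The new digits form a valid expansion, and $u\mapsto x$ is continuous.

If $u\in C$, then $J$ has density zero. For each $L$, it follows that for
all $i$ outside a set of density zero, $x$ and $z$ have the same digits at
$i+1,\dots,i+L$, and so $|T_i(x)-T_i(z)|\le2^{-L}$. Hence $x\in\DNQ$.

If $u\notin C$, then for some $c$ we have $u(n)=c$ infinitely often. For
such $n$, at least $2^n/(c+2)-L$ indices $i<2^{n+1}$ satisfy
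$T_i(x)\le2^{-L}$. So $\{i:T_i(x)\le2^{-L}\}$ has upper density at least
$1/(2c+4)$ for every $L$, and $x\notin\DNQ$. Thus $C$ is a continuous
preimage of $\DNQ$.
\end{proof}

The remaining proofs rest on three lemmas.

\begin{defin}
Let $Y$ be a Polish space, $H\subseteq Y$, and $A\subseteq\R$ Borel. A
\emph{random reduction} of $H$ to $A$ is a family $(\mu_y)_{y\in Y}$ of
Borel probability measures on $X_Q$ such that $y\mapsto\mu_y(U)$ is
continuous for each cylinder $U$, and
\[
\mu_y(\pi^{-1}A)=\begin{cases}1&\text{if }y\in H,\\0&\text{if }y\notin H.\end{cases}
\]
\end{defin}

\begin{lem}\label{lem:transfer}
Let $\Gamma$ be $\bP^0_3$ or $\dt$. If a $\Gamma$-hard set $H$ has a random
reduction to $A$, then $\pi^{-1}A$ is $\Gamma$-hard, and hence so is $A$.
\end{lem}

\begin{proof}
We first show by induction on $n$ that $\{y:\mu_y(E)>c\}$ is $\bS^0_n$ for
every $\bS^0_n$ set $E\subseteq X_Q$ and every real $c$. An open $E$ is a
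countable disjoint union of cylinders, so $\mu_y(E)$ is lower
semicontinuous in $y$. A $\bS^0_{n+1}$ set $E$ is an increasing union of
$\bP^0_n$ sets $E_j$. Then $\mu_y(E)>c$ if and only if
$\mu_y(X_Q\sm E_j)\le1-c'$ for some $j$ and some rational $c'>c$, and the
last inequality is a $\bP^0_n$ condition on $y$ by induction. Taking
complements, we see that $E^*=\{y:\mu_y(E)=1\}$ is $\bP^0_3$ whenever $E$
is.

Now suppose that $X_Q\sm\pi^{-1}A=E\sm F$ with $E,F\in\bP^0_3$, where
$F=\emptyset$ if $\Gamma=\bP^0_3$. If $y\notin H$, then $\mu_y(E\sm F)=1$,
so $y\in E^*\sm F^*$. Conversely, if $y\in E^*\sm F^*$, then
$\mu_y(E\sm F)>0$, so $y\notin H$. Therefore $Y\sm H=E^*\sm F^*\in\Gamma$,
a contradiction.
\end{proof}

\begin{lem}\label{lem:slln}
Let $\mu$ be a product probability measure on $X_Q$, let $\ell\ge1$, and
for each $i$ let $E_i$ be an event depending only on
$a_i,\dots,a_{i+\ell-1}$. Put $S_n=\sum_{i\le n}\mathbf 1_{E_i}$ and
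$M_n=\sum_{i\le n}\mu(E_i)$. If $M_n\to\infty$, then $S_n\sim M_n$ almost
surely.
\end{lem}

\begin{proof}
The covariance of $\mathbf 1_{E_i}$ and $\mathbf 1_{E_j}$ is at most
$\mu(E_i)$, and vanishes if $|i-j|\ge\ell$. So
$\operatorname{Var}S_n\le2\ell M_n$. Choose $n_j$ with
$j^2\le M_{n_j}<j^2+1$. By Chebyshev's inequality,
$|S_{n_j}/M_{n_j}-1|>\epsilon$ has probability at most
$2\ell/(\epsilon j)^2$. The Borel--Cantelli lemma gives
$S_{n_j}\sim M_{n_j}$ almost surely. This suffices, since $S_n$ and $M_n$
are non-decreasing and $M_{n_{j+1}}\sim M_{n_j}$.
\end{proof}

From now on $Q$ is $k$-divergent, for a fixed $k\geq 1$. The pair
$(\sN,\sR)$ stands for either $(\NQ,\RNQ)$ or $(\NkQ,\RNkQ)$. The
statements about $\NQ$ and $\RNQ$ are obtained by taking $k=1$.

We specify a product measure by the probabilities $p_i(d)$ that $a_i=d$,
and write $P_i(B)$ for the probability that $B$ occurs at $i$. All our
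measures satisfy $p_i(d)\ge1/(4q_i)$ for $0\le d<q_i$, so that
$P_i(B)\ge4^{-|B|}w_i(B)$. By Lemma~\ref{lem:slln}, almost every $a$ has
infinitely many zeros, and is therefore the expansion of $x=\pi(a)$. By the
same lemma, almost surely
\begin{equation}\label{eq:count}
N_n(B,x)\sim\sum_{i\le n}P_i(B)\qquad\text{for every $B$ of infinite expectation.}
\end{equation}
We will repeatedly use the fact that two divergent series of non-negative
terms with $c_i=(1+o(1))d_i$ have asymptotic partial sums.

The last lemma goes in the opposite direction. Choose integers
$0=b_0<b_1<\cdots$ such that
\begin{equation}\label{eq:b}
b_n\ge2b_{n-1}\quad\text{and}\quad Q_{b_n}(0_k)\ge2Q_{b_{n-1}}(0_k),
\end{equation}
and put $I_n=(b_{n-1},b_n]$. A \emph{rate} is a sequence $r=(r_i)_{i\ge1}$
in $[0,1/2]$ that is constant on each $I_n$. Each $u\in\ww$ determines a
rate $\hat u$, equal to $1/(u(n)+2)$ on $I_n$, and $\hat u\to0$ if and only
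if $u\in C$.

\begin{lem}\label{lem:rate}
Let $r$ be a rate with $r\not\to0$, and let $c_i,d_i\geq 0$ satisfy
$c_i\le(1-r_i)d_i$ for all large $i$. Suppose that either $d_i$ or
$d_i/w_i(0_k)$ eventually lies between two positive constants. Then
$\sum_{i\le n}c_i\not\sim\sum_{i\le n}d_i$.
\end{lem}

\begin{proof}
Put $D_n=\sum_{i\le b_n}d_i$, so that $D_n\to\infty$. By \eqref{eq:b} there
is $\delta>0$ with $\sum_{i\in I_n}d_i\ge\delta D_n$ for all large $n$. For
some $\epsilon>0$ there are infinitely many $n$ such that $r_i\ge\epsilon$
on $I_n$. For these $n$ we have
$\sum_{i\le b_n}c_i\le(1-\epsilon\delta)D_n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Given $u\in\ww$, put $r=\hat u$ and define a product measure $\mu_u$ by
\[
p_i(0)=\frac{1-r_i}{q_i},\qquad p_i(1)=\frac{1+r_i}{q_i},\qquad
p_i(d)=\frac1{q_i}\quad(1<d<q_i).
\]
The measure of a cylinder depends on only finitely many values of $u$, so
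it is continuous in $u$. If $u\in C$, then $P_i(B)=(1+o(1))w_i(B)$ for
every $B$, and \eqref{eq:count} gives $x\in\NQ$ almost surely. If
$u\notin C$, we use
\[
P_i(0_k)\le(1-r_i)P_i(1_k),\qquad w_i(0_k)\le P_i(1_k)\le2^kw_i(0_k).
\]
By Lemma~\ref{lem:rate} and \eqref{eq:count}, almost surely
$N_n(0_k,x)\not\sim N_n(1_k,x)$, and so $x\notin\RNkQ$. Since
$\NQ\subseteq\sN\subseteq\sR\subseteq\RNkQ$, the family $(\mu_u)$ is a
random reduction of $C$ to both $\sN$ and $\sR$. Apply
Lemma~\ref{lem:transfer}.
\end{proof}

\section{Proof of Theorem~\ref{thm:diff}}

\subsection{Independence of the three notions}

Assume now that $Q$ is also infinite in limit, and put
$m_i=\lfloor\sqrt{q_i}\rfloor$. Then $1\le m_i<q_i$, $m_i\to\infty$ and
$m_i/q_i\to0$. A fixed block eventually involves only digits below $m_i$,
whereas uniform distribution is decided by the digits above $m_i$. We may
therefore adjust the two ranges separately. For rates $r,s,t$, define a
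product measure $\mu_{r,s,t}$ by
\begin{equation}\label{eq:p}
p_i(d)=\frac1{q_i}\cdot\begin{cases}
(1-r_i)(1-s_i)&\text{if }d=0,\\
1-s_i&\text{if }0<d<m_i,\\
1-t_i&\text{if }m_i<d<q_i,
\end{cases}
\end{equation}
giving the remaining mass, which is at least $1/q_i$, to the digit $m_i$.

\begin{prop}\label{prop:main}
For $\mu_{r,s,t}$-almost every $a$, the number $x=\pi(a)$ satisfies:
\begin{enumerate}
\item[(a)] $x\in\sR$ if and only if $r\to0$;
\item[(b)] $x\in\sN$ if and only if $r\to0$ and $s\to0$;
\item[(c)] $x\in\DNQ$ if and only if $t\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a block $B=(e_1,\dots,e_\ell)$. For all large $i$ its entries are
smaller than $m_i,\dots,m_{i+\ell-1}$. For such $i$ we have
$w_i(B)=w_i(0_\ell)$ and
\begin{equation}\label{eq:P}
P_i(B)=w_i(0_\ell)\prod_{j=1}^{\ell}(1-s_{i+j-1})\prod_{j\,:\,e_j=0}(1-r_{i+j-1}).
\end{equation}
Only the last product depends on the entries of $B$.

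(a) Suppose $r\to0$, and let $B,B'$ have the same length and infinite
expectation. Then $Q_n(B)\sim Q_n(B')$, and $P_i(B)\sim P_i(B')$ by
\eqref{eq:P}. So \eqref{eq:count} gives $x\in\RNQ$. Suppose instead that
$r\not\to0$. For large $i$, \eqref{eq:P} gives
\[
P_i(0_k)\le(1-r_i)P_i(1_k),\qquad 2^{-k}w_i(0_k)\le P_i(1_k)\le w_i(0_k).
\]
By Lemma~\ref{lem:rate} and \eqref{eq:count},
$N_n(0_k,x)\not\sim N_n(1_k,x)$, so $x\notin\RNkQ$.

(b) If $r\to0$ and $s\to0$, then $P_i(B)\sim w_i(B)$ for every $B$, so
$x\in\NQ$ by \eqref{eq:count}. If $r\not\to0$, then $x\notin\sN$ by (a). If
$s\not\to0$, we use that $P_i(1_k)\le(1-s_i)w_i(1_k)$ for large $i$. By
Lemma~\ref{lem:rate} and \eqref{eq:count}, $N_n(1_k,x)\not\sim Q_n(1_k)$,
so $x\notin\NkQ$.

(c) Since $|T_{i-1}(x)-a_i/q_i|\le1/q_i\to0$, we have $x\in\DNQ$ exactly
when $(a_i/q_i)$ is uniformly distributed. Let $\theta\in(0,1)$ be
rational. For large $i$ we have $m_i<\theta q_i$, so the event
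$a_i/q_i\ge\theta$ has probability $(1-t_i)(1-\theta+o(1))$. By
Lemma~\ref{lem:slln}, almost surely, for every such $\theta$,
\[
\#\{i\le n:a_i/q_i\ge\theta\}\sim(1-\theta)\sum_{i\le n}(1-t_i).
\]
Hence $x\in\DNQ$ if and only if $\sum_{i\le n}(1-t_i)\sim n$. This holds if
$t\to0$, and fails otherwise by Lemma~\ref{lem:rate} with $d_i=1$.
\end{proof}

\subsection{Completeness of the difference sets}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
For each set $A$ in the table, assign to $(u,v)\in\ww\times\ww$ the measure
$\mu_{r,s,t}$ with the indicated rates.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|ccc}
\multicolumn{2}{c|}{A}& r&s&t\\ \hline
\DNQ\sm\sN,&\DNQ\sm\sR&\hat v&0&\hat u\\
\sN\sm\DNQ,&\sR\sm\DNQ&\hat u&0&\hat v\\
\sR\sm\sN,&(\sR\cap\DNQ)\sm\sN&\hat u&\hat v&0
\end{array}
\]
The measure of a cylinder depends on finitely many values of $u$ and $v$.
By Proposition~\ref{prop:main}, in every row $\pi^{-1}A$ has measure $1$ if
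$\hat u\to0$ and $\hat v\not\to0$, and measure $0$ otherwise. So we have a
random reduction of $C\times(\ww\sm C)$ to $A$, and $A$ is $\dt$-hard by
Lemma~\ref{lem:transfer}. As $A$ is a difference of two $\bP^0_3$ sets, it
is $\dt$-complete. This proves the theorem and the two additions stated
after it.
\end{proof}

\subsection{Further Discussion}\label{sec:further}

Random reductions yield continuous ones, though not explicitly. Wadge's
lemma \cite[Theorem~21.14]{Kechris} says that for Borel subsets $S,S'$ of
zero-dimensional Polish spaces, either $S$ is a continuous preimage of
$S'$, or $S'$ is a continuous preimage of the complement of $S$. Take any
$S\subseteq\ww$ in $\Gamma$, and take $S'=\pi^{-1}A$ as in
Lemma~\ref{lem:transfer}. The second alternative would put the complement
of $S'$ in $\Gamma$. So the first holds, and composing with $\pi$ shows
that $S$ is a continuous preimage of $A$.

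The method also gives the remaining theorem stated in the introduction of
\cite{AJM}, which extends Theorem~\ref{thm:N} to an arbitrary collection
$\sB$ of blocks. Here $Q$ is any basic sequence. Define
$\mathscr{N}_{\sB}(Q)$ and $\mathscr{RN}_{\sB}(Q)$ like $\NQ$ and $\RNQ$,
but testing only blocks from $\sB$. Both sets are $\bP^0_3$, and both equal
$\R$ if no block in $\sB$ has infinite expectation. The hypothesis on $B'$
below follows from condition $(\star)$ of \cite{AJM}.

\begin{thm}
If some $B\in\sB$ has infinite expectation, then $\mathscr{N}_{\sB}(Q)$ is
$\bP^0_3$-complete. So is $\mathscr{RN}_{\sB}(Q)$, provided that $\sB$
contains a block $B'$ of infinite expectation with $|B'|=|B|$ such that
some entry of $B$ differs by more than $1$ from every entry of $B'$.
\end{thm}

\begin{proof}
Let $k=|B|$, so that $Q$ is $k$-divergent. Let $d$ be an entry of $B$,
chosen as in the hypothesis for the second claim. A \emph{$\rho$-perturbed}
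digit is a uniform digit which, if equal to $d$, is changed to $|d-1|$ with
probability $\rho$. Choose the $b_n$ so that $b_{n-1}=o(Q_{b_n}(B))$. Let
$F_n(\rho)$ be the expected number of occurrences of $B$ lying entirely in
$I_n$, when the digits there are independent and $\rho$-perturbed. This is
a polynomial of degree at most $k$, with $F_n(1)=0$ and
$F_n(0)\sim Q_{b_n}(B)$. All norms on the space of polynomials of degree at
most $k$ are equivalent. So for each $c\in\omega$ there are $\delta_c>0$,
independent of $n$, and points $\rho_{n,c}\in[0,1/(c+2)]$ with
\[
|F_n(\rho_{n,c})-F_n(0)|\ge\delta_c|F_n(1)-F_n(0)|=\delta_cF_n(0).
\]

Let $\mu_u$ be the product measure whose digits in $I_n$ are
$\rho_{n,u(n)}$-perturbed. If $u\in C$, then $x\in\NQ$ almost surely, as in
the proof of Theorem~\ref{thm:N}. If $u(n)=c$ infinitely often, then for
those $n$
\[
\sum_{i\le b_n}P_i(B)=F_n(\rho_{n,c})+o(Q_{b_n}(B)),
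\]
so $N_n(B,x)\not\sim Q_n(B)$ almost surely by \eqref{eq:count}. In the
second claim $B'$ contains neither $d$ nor $|d-1|$, so $P_i(B')=w_i(B')$
and $N_n(B',x)\sim Q_n(B')$ almost surely. In both cases $(\mu_u)$ is a
random reduction of $C$ to the set in question, and
Lemma~\ref{lem:transfer} applies.
\end{proof}

\end{document}
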